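\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cT{{\mathcal T}}
\newcommand\sT{{\mathsf T}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\sys}{sys}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Shafarevich finiteness over open Riemann surfaces]{Shafarevich finiteness and the Oka principle for families of curves over open Riemann surfaces}
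\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fiber type $(g,m)$, we bound the number of isotopy classes of irreducible holomorphic families of curves over a finite open Riemann surface in terms of extremal length. Such bounds were known, by work of J\"oricke, for torus bundles and for maps to the twice punctured plane. Our exponent is quadratic in $3g-3+m$, and its leading coefficient is optimal.

We also prove a converse to Royden's Schwarz lemma: over an open surface of given topology and large systole, a smooth surface bundle is isotopic to a holomorphic one as soon as it has a uniformly contracting classifying map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geometric Shafarevich conjecture, proved by Parshin and Arakelov \cite{parshin,arakelov}, says that a closed or punctured Riemann surface carries only finitely many non-isotrivial families of curves of a given genus $g\geq 2$. If a disc is removed from the base, then families deform, and one counts them up to isotopy instead.

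Fix $(g,m)$ with $\xi:=3g-3+m\geq 1$. A \emph{$(g,m)$-bundle} over a Riemann surface $X$ is a family of closed surfaces of genus $g$ with $m$ unordered marked points. Its isotopy class is the same datum as the conjugacy class of its monodromy $\rho:\pi_1(X)\to\Mod$, where $\Mod$ is the mapping class group of the fiber. The bundle is \emph{irreducible} if $\rho$ preserves no nonempty multicurve. We write $N_{g,m}(X)$ for the number of isotopy classes of irreducible holomorphic $(g,m)$-bundles over $X$. J\"oricke \cite{joricke-finiteness} put forward the following analogue of Shafarevich's conjecture.

\begin{question}\label{q:count}
Let $X$ be an open Riemann surface with finitely generated fundamental group. How large can $N_{g,m}(X)$ be, in terms of conformal invariants of $X$?
\end{question}

Since $X$ is Stein, any such bound measures a failure of the Oka principle. Following Gromov \cite{gromov}, J\"oricke asks for an understanding of the obstructions to that principle \cite[Chapter 1]{joricke-book}. For surface bundles, the problem reads as follows.

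\begin{question}\label{q:oka}
Which smooth $(g,m)$-bundles over $X$ are isotopic to holomorphic ones?
\end{question}

Question \ref{q:count} is treated in \cite{joricke-finiteness} for two cases with $\xi=1$. We answer it for all $(g,m)$. We also answer Question \ref{q:oka}, with an asymptotically sharp constant, for bases of large systole.

Throughout, $X=\Gamma\backslash\bD$ is an open hyperbolic Riemann surface whose fundamental group $\Gamma$ is free of rank $r\geq1$. We call $r$ the rank of $X$. The disc $\bD$ carries the distance $d$ of curvature $-1$. If $\gamma\in\Gamma\setminus\{1\}$ has translation length $\ell(\gamma)$, then the annulus $\langle\gamma\rangle\backslash\bD$ has extremal length $\ell(\gamma)/\pi$. Given a basis $e_1,\dots,e_r$ of $\Gamma$, set
\[
\lambda(X)=\frac1\pi\max_{a,b\in\{e_1^{\pm1},\dots,e_r^{\pm1}\}}\ell(ab),
\qquad
\sys(X)=\inf_{\gamma\neq1}\ell(\gamma).
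\]

\begin{theorem}\label{thm:upper}
There is a constant $C=C(g,m)$ such that, for every $X$ and every basis of $\Gamma$,
\[
N_{g,m}(X)\leq C^r\exp\Big(\frac\pi4\big((r-1)\xi^2+5r\xi\big)\,\lambda(X)\Big).
\]
\end{theorem}

Orbits of $\Mod$ in Teichm\"uller space grow at a rate that is linear in $\xi$ \cite{abem}, so one might expect a linear exponent here. In fact the quadratic term is necessary. Put
\begin{equation}\label{eq:k}
k=\begin{cases}\xi&\text{if $g=1$ or $\xi=1$,}\\ \max(g,\lfloor m/2\rfloor)&\text{otherwise.}\end{cases}
\end{equation}
In all cases $k\geq\xi/5$.

\begin{theorem}\label{thm:lower}
Let $r\geq2$.
\begin{enumerate}
\item Every topological type of rank $r$ contains a family of Riemann surfaces $X_L$, with bases of their fundamental groups, such that $\lambda(X_L)\to\infty$ and
\[
\liminf_{L\to\infty}\frac{\log N_{g,m}(X_L)}{\lambda(X_L)}\geq\frac\pi4(r-1)k^2.
\]
\item If $X$ has rank $r$ and $\sys(X)$ is large enough in terms of $g,m,r$, then $\log N_{g,m}(X)\geq k^2\sys(X)/9$.
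\end{enumerate}
\end{theorem}

Thus, for all $(g,m)$ and all $r\geq 2$, the exponent in Theorem \ref{thm:upper} is optimal up to an absolute factor. For $g=1$ it is optimal up to the factor $1+10/\xi$, so the coefficient $\frac\pi4(r-1)$ of $\xi^2$ cannot be lowered.

Theorem \ref{thm:upper} also applies to the space $\mathfrak P_n$ of monic polynomials of degree $n$ with simple roots. Its fundamental group is the braid group $B_n$, whose center we denote by $Z_n$.

\begin{corollary}\label{cor:braids}
Let $n\geq3$. Up to conjugacy, holomorphic maps $X\to\mathfrak P_n$ induce at most
\[
C(n)^r\exp\Big(\frac\pi4\big((r-1)(n-2)^2+5r(n-2)\big)\lambda(X)\Big)
\]
irreducible homomorphisms $\Gamma\to B_n/Z_n$.
\end{corollary}

\subsection{Main contribution and earlier work}

Let $\cT$ be the Teichm\"uller space of type $(g,m)$. For $Y,Z\in\cT$, let $D(Y,Z)$ be the logarithm of the least dilatation of a quasiconformal map $Y\to Z$ compatible with the markings. This is twice the Teichm\"uller distance. By Royden's theorem, a holomorphic bundle with monodromy $\rho$ gives a $\rho$-equivariant $1$-Lipschitz map $(\bD,d)\to(\cT,D)$. Our main existence theorem is a converse.

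\begin{theorem}\label{thm:oka}
For every $r\geq2$ and $0<c<1$ there is a number $s=s(r,c)$, independent of $(g,m)$, with the following property. Let $X$ have rank $r$ and $\sys(X)\geq s$, and let $\rho:\Gamma\to\Mod$ be a homomorphism. If there is a $\rho$-equivariant $c$-Lipschitz map $(\bD,d)\to(\cT,D)$, then $\rho$ is the monodromy of a holomorphic $(g,m)$-bundle over $X$.
\end{theorem}

Irreducibility is not assumed here. For braids over an annulus, J\"oricke determined the exact threshold: the conformal module of a braid of entropy $h$ is $\pi/(2h)$ \cite[Main Theorem]{joricke-book}. Theorem \ref{thm:oka} is an asymptotic counterpart for bases with non-abelian fundamental group.

The closest earlier counting results are \cite[Theorems 1 and 2]{joricke-finiteness}. They bound the number of irreducible holomorphic maps $X\to\bC\setminus\{\pm1\}$ up to homotopy by $3(\frac32e^{24\pi\lambda_7})^r$, and $N_{1,1}(X)$ by $(2\cdot15^6e^{36\pi\lambda_{10}})^r$. Here $\lambda_j$ is the largest extremal length of a primitive word of length at most $j$ in a standard basis. For that basis $\lambda(X)\leq2\lambda_2$, so for $\xi=1$ Theorem \ref{thm:upper} gives $(Ce^{3\pi\lambda_2})^r$. Exponential lower bounds for maps to $\bC\setminus\{\pm1\}$ are proved in \cite[Propositions 1 and 2]{joricke-finiteness} by solving a $\bar\partial$-problem.

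\begin{remark}
Finiteness of $N_{g,m}(X)$, without an estimate, can be extracted from the compactness argument in the analytic proofs of the Shafarevich conjecture \cite{imayoshi-shiga,mcmullen}; see also \cite{daskalopoulos-wentworth}. The new results are the estimate, its sharpness, and Theorem \ref{thm:oka}. We do not compute $C(g,m)$, and for fixed $(g,m)$ a bounded factor remains between our upper and lower exponents.
\end{remark}

\subsection{Strategy of the proof}

By the Schwarz lemma, the monodromies of the generators all have controlled dilatation on one fiber. Irreducibility limits how short the curves on this fiber can be, as in \cite{mcmullen}. We then count mapping classes of bounded dilatation on a thin surface in Dehn--Thurston coordinates, in the manner of \cite{abem,eskin-mirzakhani}. The term $\xi^2$ comes from twisting along the short curves.

For the converse, we lift $\rho$ to an action by quasiconformal maps and work separately in each tangent plane of the fiber. This is the device by which Sullivan and Tukia construct invariant conformal structures \cite{sullivan,tukia}. It reduces the theorem to an approximate interpolation problem for self-maps of $\bD$. Interpolation of hyperbolically Lipschitz data is studied in \cite{menal}, but we need a solution that commutes with M\"obius maps of both source and target. We obtain one from a $\bC^2$-valued Poincar\'e series over the vertices of a tree. Its weight is larger than $c$, which gives convergence, and smaller than $1$, which keeps the main terms from cancelling.

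\subsection{Organization of the paper}

Section \ref{sec:bounded} collects facts from Teichm\"uller theory and proves Theorem \ref{thm:upper}. Section \ref{sec:exist} constructs the Poincar\'e series and proves Theorem \ref{thm:oka}. Section \ref{sec:examples} builds many irreducible monodromies and proves Theorem \ref{thm:lower} and Corollary \ref{cor:braids}.

\section{Boundedness results}\label{sec:bounded}

The letter $C$ denotes constants that depend only on $(g,m)$ and may change from line to line.

\subsection{Teichm\"uller-theoretic background}\label{ss:background}

General references are \cite{farb-margalit,hubbard}. Let $\Sigma$ be a closed Riemann surface of genus $g$ with $m$ marked points. For $y\in\Sigma$, the conformal structures on the oriented plane $T_y\Sigma$ form a copy $\bD_y$ of the unit disc, parametrized by the Beltrami coefficient. The distance $d$ on $\bD_y$ is the logarithm of the relative dilatation. Orientation-preserving linear isomorphisms of tangent planes induce biholomorphisms of these discs.

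Let $M$ be the open unit ball of $L^\infty$ Beltrami coefficients, with the distance $d_M(\mu,\mu')=\operatorname{ess\,sup}_y d(\mu(y),\mu'(y))$. The group $\QC$ of quasiconformal maps of $\Sigma$ preserving the marked set acts isometrically on $M$ and surjects onto $\Mod$. If $\QC_0$ is the kernel, then $\cT=\QC_0\backslash M$. The projection $M\to\cT$ is holomorphic, $D$ is the quotient distance, and the infimum defining it is attained.

A homomorphism $\rho:\Gamma\to\Mod$ is the monodromy of a holomorphic bundle if and only if there is a $\rho$-equivariant holomorphic map $\Phi:\bD\to\cT$. Indeed, given $\Phi$, one pulls back the universal curve and divides by $\Gamma$. Since the Teichm\"uller and Kobayashi distances agree \cite{royden,earle-kra}, every such $\Phi$ satisfies
\begin{equation}\label{eq:royden}
D(\Phi(z),\Phi(z'))\leq d(z,z').
\end{equation}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves in the complement of the marked points. A \emph{multicurve} is a set of pairwise disjoint curves; it has at most $\xi$ elements. The extremal length $\Ext_Y(\alpha)$ is the reciprocal of the largest modulus of an annulus in $Y$ with core $\alpha$. Intersection numbers satisfy \cite[Lemma 5.1]{minsky-ends}
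\begin{equation}\label{eq:minsky}
i(\alpha,\beta)^2\leq\Ext_Y(\alpha)\Ext_Y(\beta).
\end{equation}
For the Dehn twist $\tau_\alpha$ we have \cite[Propositions 3.2 and 3.4]{farb-margalit}
\begin{align}
i(\tau_\alpha^n\beta,\beta)&=|n|\,i(\alpha,\beta)^2,\label{eq:twist1}\\
i(\tau_\alpha^n\beta,\beta')&\geq|n|\,i(\alpha,\beta)\,i(\alpha,\beta')-i(\beta,\beta').\label{eq:twist2}
\end{align}
For $K\geq1$, put
\[
B(Y,K)=\{\phi\in\Mod: D(Y,\phi Y)\leq\log K\}.
\]
If $\phi\in B(Y,K)$, then $\Ext_Y(\phi\alpha)\leq K\Ext_Y(\alpha)$ for every curve $\alpha$. A tuple in $\Mod^r$ is \emph{irreducible} if its entries preserve no common nonempty multicurve.

We use the standard coarse model of moduli space. Choose representatives $P=\{\alpha_1,\dots,\alpha_\xi\}$ of the finitely many orbits of pants decompositions. For each one, fix a surface $Y_P\in\cT$ containing disjoint closed flat cylinders $A_j$ of circumference and height $1$, with cores $\alpha_j$. For $\mathbf t\in[1,\infty)^\xi$, let $Y_P(\mathbf t)$ be obtained by stretching each $A_j$ to height $t_j$.

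\begin{lemma}\label{lem:model}
For every $Y\in\cT$ there are $\phi\in\Mod$, a representative $P$, and $\mathbf t\in\{1,2,4,\dots\}^\xi$ such that $D(\phi Y,Y_P(\mathbf t))\leq C$.
\end{lemma}

\begin{proof}
This is well known; compare \cite[Theorem 6.1]{minsky-product}. By Bers' theorem, $Y$ has a pants decomposition of bounded hyperbolic length, which we move to some $P$. Slightly shrunken standard collars of its curves are conformally flat cylinders of modulus at least $1/C$. The complementary pieces range over a compact family. They are therefore $C$-quasiconformal to the pieces of $Y_P$, by maps of constant speed on the boundary. After applying Dehn twists, the gluings differ from those of $Y_P$ by less than one turn. Correcting the gluings and rounding the moduli to powers of $2$ costs bounded dilatation.
\end{proof}

Write $\tau_j=\tau_{\alpha_j}$ and $\Tw=\langle\tau_1,\dots,\tau_\xi\rangle$. Fix a curve $\beta_j$ that crosses $\alpha_j$, together with an annulus around it in $Y_P$ that avoids every $A_i$ with $i\neq j$. The stretch map has dilatation at most $t_j$ on this annulus. Hence, on $Y=Y_P(\mathbf t)$,
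\begin{equation}\label{eq:ext}
\Ext_Y(\alpha_j)\leq 1/t_j,\qquad \Ext_Y(\beta_j)\leq Ct_j.
\end{equation}
A shear of slope at most $1$ has dilatation less than $3$, so
\begin{equation}\label{eq:shear}
\prod_j\tau_j^{n_j}\in B(Y,3)\quad\text{whenever all }|n_j|\leq t_j.
\end{equation}

\subsection{Short curves and irreducibility}

\begin{lemma}\label{lem:gap}
Let $Y=Y_P(\mathbf t)$. If $B(Y,K)^r$ contains an irreducible tuple, then $t_1\cdots t_\xi\leq K^{\xi(\xi+1)/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:minsky}, the curves of extremal length less than $1$ are pairwise disjoint. List them so that their extremal lengths are $\epsilon_1\geq\dots\geq\epsilon_p$, where $p\leq\xi$, and put $\epsilon_0=1$. Suppose that $K\epsilon_j<\epsilon_{j-1}$ for some $j$. Then each entry of the tuple sends curves of index at least $j$ to curves of index at least $j$. These curves form an invariant multicurve, a contradiction. Thus $\epsilon_j\geq K^{-j}$ for all $j$. By \eqref{eq:ext}, every $\alpha_j$ with $t_j>1$ is on the list, and $\prod t_j\leq\prod\epsilon_j^{-1}$.
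\end{proof}

\subsection{Mapping classes of bounded dilatation}

\begin{proposition}\label{prop:ball}
For $Y=Y_P(\mathbf t)$ and $K\geq1$, we have $|B(Y,K)|\leq CK^{2\xi}\,t_1\cdots t_\xi$.
\end{proposition}

\begin{proof}
We first count the multicurves $Q=\phi(P)$ with $\phi\in B(Y,K)$. Each component of $Q$ has extremal length at most $K$. By \eqref{eq:minsky} and \eqref{eq:ext},
\[
n_j:=i(Q,\alpha_j)\leq\xi\sqrt{K/t_j},\qquad i(Q,\beta_j)\leq C\sqrt{Kt_j}.
\]
A multicurve is determined by its Dehn--Thurston coordinates $(n_j,s_j)_j$ \cite[\S1.2]{penner-harer}. The twist $\tau_j$ shifts $s_j$ by $n_j$. If $n_j=0$, then $s_j\in\{0,1\}$ records whether $\alpha_j\in Q$. So an orbit of $\Tw$ is specified by choosing, for each $j$, the number $n_j$ and then one of $n_j$ residues, or one of two values if $n_j=0$.

Let $Q$ and $Q'$ be two of our multicurves in the same orbit. Write $Q'=\prod\tau_j^{b_j}Q$, the product being over those $j$ with $n_j>0$. Since $\beta_j$ is disjoint from $\alpha_i$ for $i\neq j$, inequality \eqref{eq:twist2} gives
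\[
i(Q',\beta_j)=i(Q,\tau_j^{-b_j}\beta_j)\geq|b_j|n_j-i(Q,\beta_j).
\]
Hence $|b_j|\leq C\sqrt{Kt_j}/n_j$. The number of multicurves $Q$ is therefore at most
\[
\prod_{j=1}^\xi\Big(2+\sum_{1\leq n\leq\xi\sqrt{K/t_j}}n\Big(1+\frac{C\sqrt{Kt_j}}{n}\Big)\Big)\leq CK^\xi.
\]

The group $\Tw$ has finite index in the stabilizer of $P$, so $B(Y,K)$ meets at most $CK^\xi$ cosets $\phi\Tw$. Suppose that $\phi$ and $\phi\tau$ both lie in $B(Y,K)$, where $\tau=\prod\tau_j^{b_j}$. Then $\tau\in B(Y,K^2)$, and \eqref{eq:minsky} and \eqref{eq:twist1} give
\[
|b_j|\leq i(\tau\beta_j,\beta_j)\leq K\Ext_Y(\beta_j)\leq CKt_j.
\]
So each coset contains at most $CK^\xi\prod t_j$ elements of $B(Y,K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Breuillard and Fujiwara \cite[Theorem 1.4]{breuillard-fujiwara} show that every finite set $S$ of isometries of a $\delta$-hyperbolic geodesic space satisfies
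\[
\inf_z\max_{a\in S}d(z,az)\leq\frac12\max_{a,b\in S}\ell(ab)+O(\delta),
\]
with an absolute implied constant. So there is $z\in\bD$ with $d(z,e_iz)\leq\log K$ for all $i$, where $K=C\exp(\pi\lambda(X)/2)$.

Let $\rho$ be the monodromy of an irreducible holomorphic bundle. By \eqref{eq:royden}, the tuple $(\rho(e_i))_i$ lies in $B(\Phi(z),K)^r$. We enlarge the constant in $K$ and conjugate $\rho$. By Lemma \ref{lem:model}, we may then assume that the tuple lies in $B(Y,K)^r$, where $Y=Y_P(\mathbf t)$ and $\mathbf t\in\{1,2,4,\dots\}^\xi$. Lemma \ref{lem:gap} gives
\[
T:=t_1\cdots t_\xi\leq K^{\xi(\xi+1)/2}.
\]
In particular, at most $C(1+\log K)^\xi\leq CK^{1/2}$ pairs $(P,\mathbf t)$ occur.

Fix such a pair. Conjugate the tuple by the $T$ multitwists $\prod\tau_j^{n_j}$ with $0\leq n_j<t_j$. By \eqref{eq:shear}, the results lie in $B(Y,9K)^r$. They are distinct, because a mapping class that commutes with a nontrivial multitwist preserves its multicurve. By Proposition \ref{prop:ball}, the pair $(P,\mathbf t)$ accounts for at most
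\[
|B(Y,9K)|^r/T\leq C^rK^{2r\xi}T^{r-1}
\]
conjugacy classes. Summing over the pairs, we get
\[
N_{g,m}(X)\leq C^rK^{2r\xi+(r-1)\xi(\xi+1)/2+1/2}\leq C^rK^{((r-1)\xi^2+5r\xi)/2}.
\]
Substituting the value of $K$ proves the theorem. \qed

\section{Existence results}\label{sec:exist}

\subsection{Existence of self-maps of the disc}

\begin{definition}
Let $L>0$ and $0<\theta\leq\pi$. An \emph{$(L,\theta)$-tree} is a tree $\sT$ with at least one edge, together with a map $\sT\to\bD$, such that each edge maps to a geodesic segment of length at least $L$, and distinct edges at a vertex make an angle of at least $\theta$.
\end{definition}

We use the same letter for a vertex and its image. A family $w=(w_a)$ of points of $\bD$, indexed by the vertices, is \emph{$c$-Lipschitz} if $d(w_a,w_b)\leq c\,d(a,b)$ for every edge $ab$.

\begin{proposition}\label{prop:series}
For $0<\theta\leq\pi$ and $0<c<1$, there is $L_0=L_0(\theta,c)$ with the following property. Let $\sT$ be an $(L_0,\theta)$-tree. One can assign to each $c$-Lipschitz family $w$ a holomorphic map $f_w:\bD\to\bD$ so that:
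\begin{enumerate}
\item $d(f_w(a),w_a)\leq4$ for every vertex $a$;
\item if $\gamma\in\Aut(\bD)$ is covered by an automorphism of $\sT$, if $A\in\Aut(\bD)$, and if $w'_{\gamma a}=A(w_a)$ for all $a$, then $f_{w'}\circ\gamma=A\circ f_w$;
\item for each $z\in\bD$, the value $f_w(z)$ is a Borel function of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
\[
\omega=\frac{1+c}2,\qquad \eta=\frac12\sqrt{1-\cos(\theta/2)},\qquad \nu=\frac{2\pi}\theta,\qquad q=\eta^{-1}e^{-(\omega-c)L_0/2}.
\]
Every vertex has valence at most $\nu$. Choose $L_0$ so large that
\begin{equation}\label{eq:L0}
\eta e^{L_0/2}\geq2,\qquad \nu q<1,\qquad \delta:=(1-\nu q)^{-2}-1\leq\tfrac12\cos(\omega\pi/2),
\end{equation}
and so that a half-plane at distance at least $L_0/2$ from a point subtends an angle of at most $\theta/2$ at that point.

\smallskip\noindent\emph{Step 1: the series.}
Give $\bC^2$ the Hermitian form $\langle u,u'\rangle=u_0\bar u_0'-u_1\bar u_1'$. A vector with $\langle u,u\rangle>0$ defines the point $[u]=u_1/u_0$ of $\bD$. For unit vectors,
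\[
|\langle u,u'\rangle|=\cosh\big(d([u],[u'])/2\big).
\]
For $a,z\in\bD$, put $h_z(a)=\cosh(d(z,a)/2)$ and
\[
\kappa_a(z)=(1-|a|^2)^{\omega/2}(1-\bar az)^{-\omega},
\]
so that $|\kappa_a(z)|=(1-|z|^2)^{-\omega/2}h_z(a)^{-\omega}$. Let $\gamma\in\Aut(\bD)$. Two holomorphic functions with the same modulus differ by a constant factor, so
\begin{equation}\label{eq:automorphy}
\kappa_{\gamma a}(\gamma z)\,\gamma'(z)^{\omega/2}=\zeta(\gamma,a)\,\kappa_a(z),\qquad|\zeta(\gamma,a)|=1.
\end{equation}

Let $ab$ be an edge. We claim that the argument of $\kappa_a\bar\kappa_b$ is constant on the segment $[a,b]$, and differs from this constant by less than $\omega\pi/2$ on all of $\bD$. By \eqref{eq:automorphy} we may assume that $a=0$ and $b>0$. The argument is then $\omega\arg(1-bz)$, and the claim follows.

Since $\sT$ is a tree, we can choose unit vectors $u_a$ with $[u_a]=w_a$ such that the function
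\[
G_{ab}(z)=\langle u_a,u_b\rangle\,\kappa_a(z)\overline{\kappa_b(z)}
\]
is positive on $[a,b]$ whenever $ab$ is an edge. This choice is unique up to one common factor of modulus $1$. By the claim,
\begin{equation}\label{eq:phase}
\operatorname{Re}G_{ab}\geq\cos(\omega\pi/2)\,|G_{ab}|\quad\text{on $\bD$, for every edge $ab$.}
\end{equation}
Define
\[
F(z)=\sum_a\kappa_a(z)\,u_a.
\]
We will show that the series converges and that $\langle F,F\rangle>0$ everywhere, and then set $f_w=[F]$.

\smallskip\noindent\emph{Step 2: receding edges.}
Fix $z\in\bD$ and write $h=h_z$. Call an oriented edge $ab$ \emph{receding} if $z=a$, or if the angle at $a$ between $z$ and $b$ is at least $\theta/2$. For such an edge, the law of cosines gives
\[
2h(b)^2\geq\cosh d(z,b)\geq(1-\cos(\theta/2))\cosh d(z,a)\cosh d(a,b).
\]
Since $\cosh d(z,a)\geq h(a)^2$, it follows that
\begin{equation}\label{eq:recede}
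h(b)\geq\eta\,e^{d(a,b)/2}h(a)\geq2h(a).
\end{equation}

Next, let $ab$ be any edge with $h(a)\leq h(b)$. Then $z$ and $a$ lie in a half-plane at distance at least $L_0/2$ from $b$. So the angle at $b$ between $z$ and $a$ is at most $\theta/2$, and therefore
\begin{equation}\label{eq:next}
\text{every edge $bb'$ with $b'\neq a$ is receding.}
\end{equation}
In particular, if a path in $\sT$ without backtracking starts with a receding edge, then all its edges are receding. Suppose that such a path goes from $v$ to $a$, and has $n$ edges and total length $l\geq nL_0$. Then $d(w_v,w_a)\leq cl$, and \eqref{eq:recede} gives
\begin{equation}\label{eq:decay}
e^{d(w_v,w_a)/2}|\kappa_a(z)|\leq\eta^{-\omega n}e^{-(\omega-c)l/2}|\kappa_v(z)|\leq q^n|\kappa_v(z)|.
\end{equation}

Take $z$ to be a vertex $v$. Then all edges at $v$ are receding. By \eqref{eq:recede}, each compact subset of $\bD$ contains only finitely many vertices. By \eqref{eq:decay},
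\begin{equation}\label{eq:sum}
\sum_ae^{d(w_v,w_a)/2}|\kappa_a(v)|\leq(1-\nu q)^{-1}|\kappa_v(v)|\leq2|\kappa_v(v)|.
\end{equation}
The Euclidean norm of $u_a$ is at most $e^{d(0,w_a)/2}$. Also, $|\kappa_a(z)/\kappa_a(v)|$ is bounded for $z$ in a compact set, uniformly in $a$. So $F$ converges absolutely and locally uniformly.

\smallskip\noindent\emph{Step 3: positivity.}
Fix $z\in\bD$ again, and let $v$ be a vertex nearest to $z$. At most one edge leaving $v$ fails to be receding. Call it $vv'$; if there is none, let $vv'$ be any edge at $v$. By \eqref{eq:next}, all edges leaving $v'$ other than $v'v$ are receding.

For a vertex $a$, let $p(a)\in\{v,v'\}$ be the endpoint nearer to $a$ in the tree, and let $n(a)$ be the number of edges between $p(a)$ and $a$. We have $\cosh(x+y)\leq e^y\cosh x$ for $x,y\geq0$. With the triangle inequality and \eqref{eq:decay}, this gives
\[
|G_{ab}(z)|\leq q^{n(a)+n(b)}\,|G_{p(a)p(b)}(z)|
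\]
for all vertices $a$ and $b$. The sum of $q^{n(a)}$ over either fiber of $p$ is at most $(1-\nu q)^{-1}$. So for $x,y\in\{v,v'\}$, the terms $G_{ab}$ with $(p(a),p(b))=(x,y)$ and $(a,b)\neq(x,y)$ have total modulus at most $\delta|G_{xy}|$. By \eqref{eq:phase} and \eqref{eq:L0}, at the point $z$ we have
\begin{equation}\label{eq:positive}
\begin{split}
\langle F,F\rangle=\sum_{a,b}G_{ab}
&\geq(1-\delta)(G_{vv}+G_{v'v'})+2\big(\cos(\omega\pi/2)-\delta\big)|G_{vv'}|\\
&\geq\tfrac12|\kappa_v(z)|^2>0.
\end{split}
\end{equation}
Thus $f_w=[F]$ is a holomorphic map from $\bD$ to $\bD$.

\smallskip\noindent\emph{Step 4: the three properties.}
For a vertex $v$, inequalities \eqref{eq:sum} and \eqref{eq:positive} give
\[
\cosh\big(d(f_w(v),w_v)/2\big)=\frac{|\langle F(v),u_v\rangle|}{\langle F(v),F(v)\rangle^{1/2}}\leq2\sqrt2<\cosh2.
\]
This is (1). For (2), lift $A$ to $\tilde A\in U(1,1)$. By \eqref{eq:automorphy}, the vectors $u'_{\gamma a}=\zeta(\gamma,a)^{-1}\tilde Au_a$ satisfy the normalization of Step 1 for $w'$. The resulting series $F'$ satisfies $F'(\gamma z)\gamma'(z)^{\omega/2}=\tilde AF(z)$, which proves (2). Finally, require the first coordinate of one fixed vector $u_v$ to be positive. Then every $u_a$ depends continuously on finitely many coordinates of $w$, and (3) follows.
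\end{proof}

\subsection{Existence of holomorphic bundles}

\begin{definition}
An \emph{$(L,\theta)$-spine} of $X$ is a finite graph $G$ with a homotopy equivalence $G\to X$ whose lift $\sT\to\bD$ to the universal covers is an $(L,\theta)$-tree.
\end{definition}

\begin{proposition}\label{prop:bundle}
Suppose that $X$ has an $(L_0(\theta,c),\theta)$-spine, and let $\rho:\Gamma\to\Mod$ be a homomorphism. Suppose that there is a $\rho$-equivariant map $\Psi$ from the vertices of $\sT$ to $\cT$ such that $D(\Psi(a),\Psi(b))\leq c\,d(a,b)$ for every edge $ab$. Then $\rho$ is the monodromy of a holomorphic bundle over $X$.
\end{proposition}

\begin{proof}
We first lift $\rho$ to $\QC$ and $\Psi$ to $M$. Lift a spanning tree of $G$ to a subtree $\sT_0\subset\sT$. Proceeding one edge at a time, choose $\mu_a\in M$ over $\Psi(a)$ for the vertices of $\sT_0$, so that $d_M(\mu_a,\mu_b)=D(\Psi(a),\Psi(b))$ on its edges.

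The other $r$ edges of $G$ lift to edges from $a_i$ to $\gamma_ib_i$, where $a_i,b_i\in\sT_0$ and $\gamma_1,\dots,\gamma_r$ is a basis of $\Gamma$. Choose $\mu_i'\in M$ over $\Psi(\gamma_ib_i)$ at distance $D(\Psi(a_i),\Psi(\gamma_ib_i))$ from $\mu_{a_i}$. Since $\Psi(\gamma_ib_i)=\rho(\gamma_i)\Psi(b_i)$, some element of $\QC$ in the class $\rho(\gamma_i)$ sends $\mu_{b_i}$ to $\mu_i'$. As $\Gamma$ is free, these elements define a lift $\tilde\rho:\Gamma\to\QC$ of $\rho$. Extend $a\mapsto\mu_a$ equivariantly to all vertices. Then $d_M(\mu_a,\mu_b)\leq c\,d(a,b)$ for every edge $ab$.

Quasiconformal maps preserve null sets and are differentiable almost everywhere with positive Jacobian. Since $\Gamma$ and $\sT$ are countable, there is a $\tilde\rho$-invariant set of full measure of points $y\in\Sigma$ with the following two properties. The family $w(y)=(\mu_a(y))_a$ in $\bD_y$ is $c$-Lipschitz. For each $\gamma\in\Gamma$, the derivative of $\tilde\rho(\gamma)$ induces a biholomorphism $A_{\gamma,y}:\bD_y\to\bD_{\tilde\rho(\gamma)y}$ with
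\[
\mu_{\gamma a}(\tilde\rho(\gamma)y)=A_{\gamma,y}(\mu_a(y))\quad\text{for all }a.
\]

Proposition \ref{prop:series} gives holomorphic maps $f_{w(y)}:\bD\to\bD_y$. By (2), they do not depend on how $\bD_y$ is identified with $\bD$. Put $\tilde\Phi(z)(y)=f_{w(y)}(z)$. This is measurable in $y$ by (3). For a fixed vertex $a$, property (1) and the Schwarz--Pick lemma give
\[
d\big(\tilde\Phi(z)(y),\mu_a(y)\big)\leq4+d(z,a),
\]
so $\tilde\Phi(z)\in M$. The Taylor coefficients of $f_{w(y)}$ at $0$ are measurable in $y$ and bounded by $1$, so $\tilde\Phi:\bD\to M$ is holomorphic. By (2) it is $\tilde\rho$-equivariant. Its projection to $\cT$ is a $\rho$-equivariant holomorphic map, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oka}}

It remains to find a spine whose edges are long compared with its angles. We use a variant of minimal-length carrier graphs \cite{white}, with a penalty for each vertex.

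\begin{lemma}\label{lem:spine}
For $r\geq2$ and $0<c<1$ there is $s=s(r,c)$ such that every $X$ of rank $r$ with $\sys(X)\geq s$ has an $(L_0(\theta,c),\theta)$-spine, for some $\theta$, with at most $2r-2$ vertices.
\end{lemma}

\begin{proof}
Consider homotopy equivalences $G\to X$, where $G$ is a finite graph with all valences at least $3$ and each edge maps to a geodesic path. Such a graph has at most $2r-2$ vertices, with equality exactly when it is trivalent. It has fewer than $6r$ half-edges.

Put $p_{2r-2}=0$. For $n=2r-2,\dots,1$, define in turn
\[
R_n=p_n+3,\quad \theta_n=\frac1{\sinh R_n},\quad \Lambda_n=\max\big(2R_n,L_0(\theta_n,c)\big),\quad p_{n-1}=6r\Lambda_n+2.
\]
Let $s=\max_n\Lambda_n$. The \emph{cost} of a graph with $n$ vertices is its total length plus $p_1+\dots+p_{n-1}$. Choose $G$ with cost within $1$ of the infimum, and let $n$ be its number of vertices. We show that $G$ is a $(\Lambda_n,\theta_n)$-spine.

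An edge that is a loop has length at least $\sys(X)\geq\Lambda_n$. Suppose that another edge is shorter than $\Lambda_n$. Collapse it and straighten the remaining edges. The length grows by at most $6r\Lambda_n$ and one vertex disappears. So the cost drops by at least $2$, a contradiction.

Suppose next that two half-edges at a vertex $v$ make an angle less than $\theta_n$. The points $x$ and $x'$ at distance $R_n$ along them are within distance $1$ of each other in the universal cover. Add a vertex at $x$ and an edge from $v$ to $x$, and reattach both half-edges to $x$. All edges have length at least $2R_n$, so the total length drops by at least $R_n-1=p_n+2$. If $v$ is now bivalent, erase it; this always happens when $n=2r-2$. Then straighten the edges. The cost again drops by at least $2$, a contradiction.
\end{proof}

To prove Theorem \ref{thm:oka}, restrict the given $c$-Lipschitz map to the vertices of the lift of this spine, and apply Proposition \ref{prop:bundle}. \qed

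\section{Examples with many holomorphic bundles}\label{sec:examples}

\subsection{Chains of cylinders}

We construct irreducible groups for which Lemma \ref{lem:gap} is close to sharp. Let $k$ be as in \eqref{eq:k}.

\begin{lemma}\label{lem:chain}
There are a multicurve $\{\alpha_1,\dots,\alpha_k\}$ and mapping classes $\sigma_1,\sigma_2$ that permute its elements by $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$ respectively.
\end{lemma}

\begin{proof}
For $k=1$, take any curve and $\sigma_1=\sigma_2=1$. For $g=1$, take $m$ equally spaced parallel geodesics on a flat torus, indexed by $\Z/m$, with one marked point placed symmetrically between each consecutive pair. Rotations by $\pi$ act on the indices by $j\mapsto1-j$ and $j\mapsto-j$. Now order the curves as $0,1,-1,2,-2,\dots$.

In the other cases, take either $g$ curves with connected complement, or the boundaries of $\lfloor m/2\rfloor$ disjoint discs with two marked points each. Every permutation of either system is induced by a mapping class.
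\end{proof}

We will distinguish conjugacy classes by their twist numbers, which we recall from Nielsen--Thurston theory; see \cite{ivanov} for background. Every mapping class has a power $\chi$ that is \emph{pure}: it fixes each curve of a multicurve, and is the identity or pseudo-Anosov on each complementary piece. A curve $\alpha$ fixed by a pure class $\chi$ has a rational twist number, or fractional Dehn twist coefficient. It is invariant under simultaneous conjugation of $\chi$ and $\alpha$, and it vanishes unless $\alpha$ lies in the canonical reduction system of $\chi$. Composing $\chi$ with a multitwist about curves that it fixes adds the exponents to the twist numbers of those curves. In particular, the conjugacy class of $\chi$ determines a set of at most $\xi+1$ numbers that contains all its twist numbers.

\begin{proposition}\label{prop:many}
Let $r\geq2$ and $K\geq1$. There is $Y\in\cT$ such that $B(Y,CK)^r$ contains at least $C^{-r}K^{(r-1)k^2/2}$ pairwise non-conjugate irreducible tuples.
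\end{proposition}

\begin{proof}
Take $\alpha_j$ and $\sigma_i$ from Lemma \ref{lem:chain}, and write $\tau_j=\tau_{\alpha_j}$. Fix a surface with disjoint flat unit cylinders $A_j$ around the $\alpha_j$. Represent $\sigma_1$ and $\sigma_2$ by diffeomorphisms that permute these cylinders isometrically. Let $W_j$ be the component of the complement of $\bigcup_{i\neq j}A_i$ that contains $\alpha_j$.

The map $\sigma_2$ preserves $W_1$. Fix a diffeomorphism $\psi$ supported in $W_1$ such that $\psi\sigma_2$ is pseudo-Anosov on $W_1$. For instance, take a high power of a pseudo-Anosov map of $W_1$ whose attracting lamination is not sent by $\sigma_2$ to its repelling one.

Let $Y$ be obtained by stretching $A_j$ to height $t_j=K^{j-1/2}$, and put
\[
T=t_1\cdots t_k=K^{k^2/2}.
\]
On $Y$, the map $\sigma_1$ has dilatation at most $K$ on the cylinders and at most $C$ elsewhere. The same holds for $\psi\sigma_2$ outside $W_1$. On $W_1$, it is the conjugate of a fixed map by a $K^{1/2}$-quasiconformal one. So $\sigma_1$ and $\psi\sigma_2$ lie in $B(Y,CK)$.

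Let $J_1$ be the set of largest elements of the orbits of $\sigma_1$ on $\{1,\dots,k\}$. Let $J_2$ be the set of largest elements of the orbits of $\sigma_2$ on $\{2,\dots,k\}$. For $i\geq3$, let $J_i=\{1,\dots,k\}$. Consider the tuples
\[
\phi_1=\sigma_1\prod_{j\in J_1}\tau_j^{n_{1j}},\qquad
\phi_2=\psi\sigma_2\prod_{j\in J_2}\tau_j^{n_{2j}},\qquad
\phi_i=\prod_{j\in J_i}\tau_j^{n_{ij}}\quad(i\geq3),
\]
with integers $0\leq n_{ij}\leq t_j$. As in \eqref{eq:shear}, they lie in $B(Y,CK)^r$. Counted with multiplicity, $J_1$ and $J_2$ together consist of the indices $2,\dots,k$ and one more copy of $k$. Since $t_k\geq t_1$, there are at least $T^{r-1}$ choices of exponents.

We check that each tuple is irreducible. Let $Q$ be an invariant multicurve. A power of $\phi_2$ fixes each of its components and is pseudo-Anosov on $W_1$. So $Q$ can be isotoped off $W_1$, and $\psi$ preserves $Q$. Thus $Q$ is invariant under $\phi_1$ and $\psi^{-1}\phi_2$. These two classes permute the $W_j$ transitively, so $Q$ can be isotoped off each $W_j$. But every curve meets some $W_j$ essentially: it crosses some $\alpha_j$, or equals some $\alpha_j$, or is a non-peripheral curve in a complementary piece adjacent to some $A_j$. Hence $Q$ is empty.

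It remains to count conjugacy classes. Let $\chi_i$ be the value of $\phi_i$ when all exponents vanish. Fix an even number $N>0$ such that all $\chi_i^N$ are pure. Then $\phi_i^N$ is the product of $\chi_i^N$ and a multitwist about curves that $\chi_i^N$ fixes. For $j\in J_i$, the exponent of $\tau_j$ in this multitwist is $Nn_{ij}$ or $Nn_{ij}/2$, according to whether $\chi_i$ fixes or moves $\alpha_j$. Comparing twist numbers, the conjugacy class of $\phi_i$ leaves at most $\xi+1$ possibilities for each $n_{ij}$. So we have at least $(\xi+1)^{-kr}T^{r-1}$ conjugacy classes.
\end{proof}

\begin{corollary}\label{cor:spine}
Let $r\geq2$. Suppose that $X$ has an $(L_0(\theta,c),\theta)$-spine in which every edge outside some spanning tree has length at least $l$. If $cl$ is large enough in terms of $(g,m)$, then
\[
\log N_{g,m}(X)\geq\tfrac12(r-1)k^2\,cl-Cr.
\]
\end{corollary}

\begin{proof}
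Define $\sT_0$ and the basis $\gamma_1,\dots,\gamma_r$ from this spanning tree, as in the proof of Proposition \ref{prop:bundle}. Apply Proposition \ref{prop:many} with $CK=e^{cl}$. For each of the resulting tuples, put $\rho(\gamma_i)=\phi_i$. Let $\Psi$ be the $\rho$-equivariant map that sends all vertices of $\sT_0$ to $Y$. It satisfies the hypothesis of Proposition \ref{prop:bundle}, so $\rho$ is the monodromy of a holomorphic bundle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

(1) Draw $2r$ geodesic segments of length $L$ from $0\in\bD$, at equal angles $\pi/r$. Pair their endpoints as $x_i^-,x_i^+$ for $1\leq i\leq r$. Let $e_i\in\Aut(\bD)$ send $x_i^-$ to $0$ and $0$ to $x_i^+$. For large $L$, the perpendicular bisectors of the segments have disjoint closures and are paired by the $e_i$. So the $e_i$ freely generate a Schottky group $\Gamma_L$. Put $X_L=\Gamma_L\backslash\bD$. This surface is a thickened rose with $r$ petals, and every topological type of rank $r$ arises from some pairing. The rose is an $(L,\pi/r)$-spine.

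Fix $c<1$. For large $L$, Corollary \ref{cor:spine} gives
\[
\log N_{g,m}(X_L)\geq\tfrac12(r-1)k^2cL-Cr.
\]
In particular $\lambda(X_L)\to\infty$, by Theorem \ref{thm:upper}. Each $e_i$ moves $0$ by $L$, so $\lambda(X_L)\leq2L/\pi$. Divide by $\lambda(X_L)$, let $L\to\infty$, and then let $c\to1$.

(2) Take the spine of Lemma \ref{lem:spine} for $c=1/2$, and a spanning tree of least total length. An edge outside this tree is a longest edge of the cycle that it closes. That cycle has at most $2r-2$ edges and length at least $\sys(X)$. So Corollary \ref{cor:spine} applies with $l=\sys(X)/(2r-2)$. It gives
\[
\log N_{g,m}(X)\geq k^2\sys(X)/8-Cr,
\]
which implies the claim when $\sys(X)$ is large. \qed

\subsection{Braids and proof of Corollary \ref{cor:braids}}

A holomorphic map $X\to\mathfrak P_n$ defines a holomorphic $(0,n+1)$-bundle, whose marked points are the roots and $\infty$. The group $B_n/Z_n$ is the stabilizer of $\infty$ in the mapping class group of type $(0,n+1)$ \cite[\S9.2]{farb-margalit}, and irreducibility is understood through this inclusion. The stabilizer has index $n+1$. So each conjugacy class counted by $N_{0,n+1}(X)$ contains at most $n+1$ conjugacy classes of homomorphisms to $B_n/Z_n$. Now apply Theorem \ref{thm:upper} with $\xi=n-2$. \qed

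\end{document}
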